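\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remk}{Remark}[section]
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{\bf $\alpha$-Modulation Spaces: Short Proofs of the Scaling, Embedding and Algebraic Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We give short proofs of the theorems of Han and Wang on the sharp scaling, the sharp embeddings and the algebra property of $M^{s,\alpha}_{p,q}$, for all $0<p,q\le\infty$. The $L^p$ norm of a function is equivalent to that of the trigonometric polynomial whose coefficients are its frequency-uniform pieces. This yields one inequality comparing uniform decompositions of different mesh, and all three theorems follow from it. Neither dual spaces nor interpolation spaces are used. We also correct the exceptional exponent in the scaling theorem for $p<1$.

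\medskip
\noindent{\bf Key words.} $\alpha$-modulation space, Besov space, Scaling, Embedding, Multiplication algebra.

\medskip
\noindent{\bf AMS subject classifications.} 42B35, 46E35.

\section{Introduction and definitions}

Many function spaces are built by cutting the frequency space into cells, measuring each piece of a distribution in $L^p$, and summing in a weighted $\ell^q$. Cells of unit size give Feichtinger's modulation spaces \cite{F}, and dyadic annuli give the Besov spaces. In Gr\"obner's $\alpha$-modulation spaces \cite{Gb}, the cell at $\xi$ has size $\langle\xi\rangle^\alpha$. Han and Wang \cite{HW} determined the growth of the dilation operators on these spaces, characterized the inclusions between them as $\alpha$ varies, and gave a condition under which they are algebras.

The upper bounds for scalings and embeddings in \cite{HW} rest on duality and on complex interpolation of quasi-Banach spaces. They take three arguments of seven cases each, and the lower bounds take twenty more cases. Toft and Wahlberg \cite{TW} proved the embeddings for $p,q\ge1$ from six endpoint estimates, interpolation and duality. Guo, Fan, Wu and Zhao \cite{GFWZ} and Voigtlaender \cite{V} extended the embedding theorem to different $p,q$ on the two sides, which we do not consider. The former use a characterization of Fourier multipliers and the interpolation theorem of \cite{HW}; the latter develops a general embedding theory for decomposition spaces.

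We work instead with trigonometric polynomials. Lemma \ref{transfer} transfers the classical bounds for their coefficients to $\mathbb R^n$, in both directions and for every $p>0$ at once. The result is the single inequality \eqref{key}. The embeddings follow from it by substitution, and the scaling and product estimates by summing geometric series. Sharpness, too, is checked once, for \eqref{key}. Besides the inequalities of H\"older and Minkowski, we quote only the Parseval and Hausdorff--Young theorems for scalar trigonometric polynomials and, in Section 5, Bernstein's inequality.

Throughout,
$$
s\in\mathbb R,\qquad 0<p,q\le\infty,\qquad 0\le\alpha\le1 .
$$
Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on these parameters, on $n$ and on the fixed cut-off functions. We write $\vee,\wedge$ for maximum and minimum, $\langle x\rangle=(1+|x|^2)^{1/2}$, $f_\lambda=f(\lambda\,\cdot)$, $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$ and $\psi(D)=\mathscr F^{-1}\psi\mathscr F$. The \emph{spectrum} of $f$ is $\supp\widehat f$. The conjugate exponent of $p$ is $p^*$, with $p^*=\infty$ for $p\le1$. The torus $\mathbb T^n=[-\pi,\pi]^n$ carries the normalized measure. We put
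$$
s_p=n\Big(\frac1{1\wedge p}-1\Big),\qquad d=n\Big(\frac1p+\frac1q-1\Big),\qquad
\Phi(\tau)=1\vee\tau^{n(1/q-1/p)}\vee\tau^{d}\quad(\tau>0).
$$

For $\alpha<1$ and $k\in\mathbb Z^n$ let $r_k=\langle k\rangle^{\alpha/(1-\alpha)}$. As in \cite{BN,HW}, take smooth functions with
$$
\sum_k\eta^\alpha_k=1,\qquad \supp\eta_k^\alpha\subset B(r_kk,Cr_k),\qquad |\partial^\delta\eta^\alpha_k|\le C_\delta r_k^{-|\delta|}\ \text{ for all }\delta .
$$
Then $M^{s,\alpha}_{p,q}$ consists of the $f\in\mathscr S'(\mathbb R^n)$ for which
$$
\|f\|_{M^{s,\alpha}_{p,q}}=\big\|\{\langle k\rangle^{s/(1-\alpha)}\|\eta^\alpha_k(D)f\|_p\}_k\big\|_{\ell^q}<\infty .
$$
Fix a smooth $\rho\ge0$ with $\rho=1$ for $|\xi|\le1$ and $\rho=0$ for $|\xi|\ge3/2$. Let $\varphi_0=\rho$, $\varphi_j=\rho(2^{-j}\cdot)-\rho(2^{1-j}\cdot)$ for $j\ge1$, and $\triangle_j=\varphi_j(D)$. By $M^{s,1}_{p,q}$ we mean the Besov space $B^s_{p,q}$, with norm $\|\{2^{js}\|\triangle_jf\|_p\}_j\|_{\ell^q}$. We write $\|f\|_M$ when the indices are clear. Inclusions are understood to be continuous, which by the closed graph theorem is no restriction.

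Finally, fix a smooth $\sigma$ supported in $[-3/4,3/4]^n$ with $\sum_{k\in\mathbb Z^n}\sigma(\cdot-k)=1$. For $r>0$ put
$$
\sigma_{k,r}=\sigma(\cdot/r-k),\qquad \square_{k,r}=\sigma_{k,r}(D),\qquad
\|f\|_{[r]}=\big\|\{\|\square_{k,r}f\|_p\}_k\big\|_{\ell^q}.
$$
These rescaled modulation norms appear in \cite{BO,SW}. A change of variables gives
\begin{equation}\label{dil}
\lambda^{n/p}\|f_\lambda\|_{[r]}=\|f\|_{[r/\lambda]} .
\end{equation}

Section 2 proves the basic inequality. Sections 3, 4 and 5 deduce the scaling, embedding and product estimates. The lower bounds are in Sections 6 and 7.

\section{Basic properties}

\subsection{An equivalent norm}

We call $\psi$ a \emph{bump of width $r$} if $\diam\supp\psi\lesssim r$ and $|\partial^\delta\psi|\le C_\delta r^{-|\delta|}$ for all $\delta$, with constants uniform over the family considered. Thus $\eta_k^\alpha$, $\varphi_j$, $\sigma_{k,r}$ have widths $r_k$, $2^j$, $r$. A product of two bumps is a bump of the smaller width.

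Let $\psi(\xi)=\sum_{\nu\in\mathbb Z^n}c_\nu e^{2\pi i\nu\xi/T}$ be smooth and periodic, and let $f$ have compact spectrum. Then $\psi(D)f=\sum_\nu c_\nu f(\cdot+2\pi\nu/T)$ pointwise, and so
\begin{equation}\label{per}
\|\psi(D)f\|_p\le\|c\|_{\ell^{1\wedge p}}\|f\|_p .
\end{equation}
The next two lemmas are standard (cf.\ \cite{Tr,FG}); we include their proofs.

\begin{lem}\label{mult}
If $\psi$ is a bump of width $r$ and the spectrum of $f$ has diameter $\lesssim t$, then $\|\psi(D)f\|_p\lesssim(1+t/r)^{s_p}\|f\|_p$.
\end{lem}

\begin{proof}
We may assume that $r=1$ and that $\supp\psi$ meets the spectrum. For a suitable $T\sim1+t$, the $T\mathbb Z^n$-periodization of $\psi$ then agrees with $\psi$ near the spectrum. Its Fourier coefficients are $T^{-n}\widehat\psi(2\pi\nu/T)=O(T^{-n}\langle\nu/T\rangle^{-A})$ for every $A$. Their $\ell^{1\wedge p}$ norm is $O(T^{s_p})$, and \eqref{per} applies.
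\end{proof}

\begin{lem}\label{overlap}
Let $\widehat f=\sum_i\widehat{f_i}$ be a locally finite sum with $\supp\widehat{f_i}\subset E_i$, let $\psi_l$ be bumps, and let $w_i,w'_l>0$. Suppose that each $E_i$ meets $O(1)$ of the sets $\supp\psi_l$, and conversely. Suppose also that, whenever they meet, $\diam E_i$ is $\lesssim$ the width of $\psi_l$ and $w'_l\lesssim w_i$. Then
$$
\big\|\{w'_l\|\psi_l(D)f\|_p\}_l\big\|_{\ell^q}\lesssim\big\|\{w_i\|f_i\|_p\}_i\big\|_{\ell^q}.
$$
\end{lem}

\begin{proof}
Each $\psi_l(D)f$ is a sum of $O(1)$ terms $\psi_l(D)f_i$, of norm $\lesssim\|f_i\|_p$ by Lemma \ref{mult}, and each $i$ occurs $O(1)$ times.
\end{proof}

On a dyadic annulus all cells have about the same size. This gives the following variant of \cite[Proposition 3.1]{GFWZ}.

\begin{prop}[\bf Equivalent norm]\label{norm}
Put $X_j(f)=2^{js}\|\triangle_jf\|_{[2^{j\alpha}]}$. Then
\begin{equation}\label{dyadic}
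\|f\|_{M^{s,\alpha}_{p,q}}\sim\|\{X_j(f)\}_{j\ge0}\|_{\ell^q}.
\end{equation}
Moreover, $\|f_\mu\|_M\sim\|f\|_M$ uniformly for $1/2\le\mu\le2$.
\end{prop}

\begin{proof}
Consider partitions of unity $\{\psi_i\}$, with numbers $L_i\ge1$, such that
\begin{itemize}
\item[(a)] $\psi_i$ is a bump of width $L_i^\alpha$, and $\langle\xi\rangle\sim L_i$ on its support;
\item[(b)] any set of diameter $\lesssim L^\alpha$ on which $\langle\xi\rangle\sim L$ meets $O(1)$ of the supports.
\end{itemize}
By Lemma \ref{overlap}, any two such partitions give equivalent norms $\|\{L_i^s\|\psi_i(D)f\|_p\}\|_{\ell^q}$. The partition $\{\varphi_j\sigma_{k,2^{j\alpha}}\}_{j,k}$ qualifies, with $L_{j,k}=2^j$, and so does $\{\varphi_j\}$ if $\alpha=1$. If $\alpha<1$, then $\{\eta_k^\alpha\}$ satisfies (a) with $L_k=r_k\langle k\rangle$. It satisfies (b) by volume counting, since
$$
2(r_kk-r_ll)\cdot(k-l)=(r_k+r_l)|k-l|^2+(r_k-r_l)(|k|^2-|l|^2)\ge(r_k+r_l)|k-l|^2
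$$
shows that the open balls $B(r_kk,r_k/2)$ are disjoint. This proves \eqref{dyadic}. The last assertion holds because $\{\psi_i(\mu\,\cdot)\}$ qualifies whenever $\{\psi_i\}$ does.
\end{proof}

\subsection{Transference and change of mesh}

Reading the uniform pieces of a function as Fourier coefficients is a device from the theory of square functions for congruent cubes; see Rubio de Francia \cite{RdF}. We need a two-sided form that holds for all $p>0$.

\begin{lem}[\bf Transference]\label{transfer}
Let $f\in L^p$ have compact spectrum, and put $Pf(x,y)=\sum_k\square_{k,1}f(x)e^{iky}$. Then
$$
\|Pf\|_{L^p(\mathbb R^n\times\mathbb T^n)}\sim\|f\|_p .
$$
\end{lem}

\begin{proof}
We have $Pf(x-y,y)=\psi_y(D)f(x)$, where $\psi_y(\xi)=\sum_k\sigma(\xi-k)e^{-iy(\xi-k)}$. This symbol is $\mathbb Z^n$-periodic, its Fourier coefficients are $\widehat\sigma(y+2\pi\nu)$, and $\psi_0=1$. Hence the coefficients of $\psi_y-1$ are $O(|y|\langle\nu\rangle^{-A})$ for every $A$, and \eqref{per} gives
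$$
\|Pf(\cdot-y,y)-f\|_p\lesssim|y|\,\|f\|_p,\qquad y\in[-\pi,\pi]^n .
$$
So $\|Pf(\cdot,y)\|_p\lesssim\|f\|_p$ for all $y$, and $\|Pf(\cdot,y)\|_p\gtrsim\|f\|_p$ for $y$ in a fixed neighbourhood of $0$. Take the $L^p$ norm in $y$.
\end{proof}

\begin{prop}[\bf Change of mesh]\label{mesh}
For all $r,t>0$ and $f\in\mathscr S'$,
\begin{equation}\label{key}
\|f\|_{[r]}\lesssim\Phi(t/r)\,\|f\|_{[t]} .
\end{equation}
If the spectrum of $f$ has diameter $\lesssim t$, then
\begin{equation}\label{one}
\|f\|_{[t]}\sim\|f\|_p .
\end{equation}
\end{prop}

\begin{proof}
In \eqref{one}, $f$ is the sum of $O(1)$ pieces $\square_{k,t}f$, and Lemma \ref{mult} applies to each. For \eqref{key} it suffices, by \eqref{dil}, to compare the meshes $1$ and $t\ge1$ in both directions. Lemma \ref{overlap}, applied both ways to the partitions $\{\sigma_{k,1}\}$ and $\{\sigma_{k,1}\sigma_{l,t}\}$, gives $\|f\|_{[1]}\sim\|\{\|\square_{l,t}f\|_{[1]}\}_l\|_{\ell^q}$. So we need only show that each $g=\square_{l,t}f$ satisfies
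\begin{equation}\label{local}
\|g\|_{[1]}\lesssim\Phi(t)\|g\|_p,\qquad \|g\|_p\lesssim\Phi(1/t)\|g\|_{[1]} .
\end{equation}
Now $g$ is the sum of at most $N\sim t^n$ pieces $\square_{k,1}g$. We may assume $g\in L^p$, as otherwise both norms are infinite.

Let $u=p\wedge p^*$ and $v=p\vee p^*$. A polynomial $Q(y)=\sum c_ke^{iky}$ with at most $N$ terms satisfies
\begin{equation}\label{trig}
N^{-s_p/n}\|c\|_{\ell^v}\le\|Q\|_{L^p(\mathbb T^n)}\le\|c\|_{\ell^u}.
\end{equation}
Indeed, the bounds by $\|c\|_{\ell^p}$ follow by comparison with $\|Q\|_2=\|c\|_{\ell^2}$. For $p\ge1$ the bounds by $\|c\|_{\ell^{p^*}}$ are the Hausdorff--Young inequalities. For $p<1$ the left bound follows from $\|c\|_{\ell^\infty}\le\|Q\|_1\le(N\|c\|_{\ell^\infty})^{1-p}\|Q\|_p^p$.

Apply \eqref{trig} to $Q=Pg(x,\cdot)$ and take the $L^p$ norm in $x$. Since $u\le p\le v$, Minkowski's inequality and Lemma \ref{transfer} give
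\begin{equation}\label{uv}
t^{-s_p}\big\|\{\|\square_{k,1}g\|_p\}\big\|_{\ell^v}\lesssim\|g\|_p\lesssim\big\|\{\|\square_{k,1}g\|_p\}\big\|_{\ell^u}.
\end{equation}
H\"older's inequality for $N$ terms now yields \eqref{local}, because
$$
t^{s_p}\big(1\vee t^{n(1/q-1/v)}\big)=\Phi(t),\qquad 1\vee t^{n(1/u-1/q)}=\Phi(1/t).
$$
This proves \eqref{key}.
\end{proof}

\begin{remk}\rm
By \eqref{dil}, the inequality \eqref{key} is the dilation estimate for unweighted modulation spaces, due to Sugimoto and Tomita \cite{ST} for $p,q\ge1$. For $p\ge1$, \eqref{uv} is known through interpolation \cite{T}, and estimates of this type underlie the criteria of \cite{V}.
\end{remk}

\section{Scaling property}

The sharp dilation bounds for modulation spaces with $p,q\ge1$ are in \cite{ST} and, with weights, in \cite{CO}. For general $\alpha$ we use the exponents of \cite{HW}:
$$
R(p,q;\alpha_1,\alpha_2)=0\vee\Big[n(\alpha_1-\alpha_2)\Big(\frac1q-\frac1p\Big)\Big]\vee\Big[n(\alpha_1-\alpha_2)\Big(\frac1p+\frac1q-1\Big)\Big],
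$$
$$
s_c=R(p,q;1,\alpha)\ \text{ for }\lambda>1,\qquad s_c=-R(p,q;\alpha,1)\ \text{ for }\lambda\le1 .
$$
In terms of $\Phi$,
\begin{equation}\label{exp}
\Phi(\tau^{\alpha_1-\alpha_2})=\tau^{R(p,q;\alpha_1,\alpha_2)}\quad(\tau\ge1),\qquad
\Phi(\lambda^{1-\alpha})=\lambda^{s_c}\quad(\lambda>0).
\end{equation}

\begin{thm}\label{scaling}
Let $F(\lambda)$ be the least number such that
$\|f_\lambda\|_{M^{s,\alpha}_{p,q}}\le\lambda^{-n/p}F(\lambda)\|f\|_{M^{s,\alpha}_{p,q}}$ for all $f$. Then
\begin{equation}\label{F}
F(\lambda)\gtrsim(1\vee\lambda)^{s_p}\vee\lambda^{s+s_c},\qquad\lambda>0 .
\end{equation}
The reverse inequality holds for $\lambda\le1$ if $s+s_c\ne0$, and for $\lambda>1$ if $s+s_c\ne s_p$. For $\lambda>1$, $p\le1$ and $s+s_c=s_p$, one has $F(\lambda)\sim\lambda^{s_p}(1+\ln\lambda)^{1/q}$.
\end{thm}

\begin{proof}({\bf Sufficiency})
We prove the upper bounds here and the lower bounds in Section 6. By Proposition \ref{norm} we may take $\lambda=2^J$ with $J\in\mathbb Z$, where $J\ge1$ if $\lambda>1$ and $J\le0$ otherwise. Let $\|f\|_M=1$ and $g=\lambda^{n/p}f_\lambda$. For $j>J\vee0$ we have $\triangle_jg=\lambda^{n/p}(\triangle_{j-J}f)_\lambda$. So \eqref{dil}, \eqref{key} and \eqref{exp} give
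\begin{equation}\label{high}
X_j(g)=2^{js}\|\triangle_{j-J}f\|_{[2^{j\alpha}/\lambda]}
\lesssim2^{js}\Phi(\lambda^{1-\alpha})\|\triangle_{j-J}f\|_{[2^{(j-J)\alpha}]}=\lambda^{s+s_c}X_{j-J}(f).
\end{equation}
These $j$ contribute $O(\lambda^{s+s_c})$ to $\|g\|_M$. For the others we use that, by \eqref{one} and \eqref{key},
\begin{equation}\label{block}
\|\triangle_if\|_p\sim\|\triangle_if\|_{[2^i]}\lesssim2^{-is}\Phi(2^{-i(1-\alpha)}).
\end{equation}

\noindent{\bf Case 1.} $\lambda\le1$. Only $j=0$ remains. If $s+s_c\neq0$, then \eqref{one} and \eqref{block} give
$$
X_0(g)\sim\Big\|\sum_{i\le|J|}\triangle_if\Big\|_p\lesssim\big\|\{2^{-i(s+s_c)}\}_{0\le i\le|J|}\big\|_{\ell^{1\wedge p}}\lesssim1\vee\lambda^{s+s_c}.
$$

\noindent{\bf Case 2.} $\lambda>1$. For $j\le J$ we have $\triangle_jg=\triangle_jh$, where $h=\lambda^{n/p}(\triangle_0f+\triangle_1f)_\lambda$. The spectrum of $h$ has diameter $\lesssim\lambda$, and $\|h\|_p\lesssim1$ by \eqref{block}. By Proposition \ref{mesh} and Lemma \ref{mult},
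$$
X_j(g)\lesssim2^{js}\Phi(2^{j(1-\alpha)})\|\triangle_jh\|_p\lesssim2^{j(s+s_c)}2^{(J-j)s_p},\qquad 0\le j\le J .
$$
The right side is a geometric sequence running from $\lambda^{s_p}$ to $\lambda^{s+s_c}$. Its $\ell^q$ norm is $O(\lambda^{s_p}\vee\lambda^{s+s_c})$ if $s+s_c\ne s_p$, and is $\lambda^{s_p}(J+1)^{1/q}$ otherwise.
\end{proof}

\begin{remk}\rm
Theorem 3.1 of the arXiv version of \cite{HW} asserts the reverse of \eqref{F} whenever $s+s_c\ne0$. Theorem \ref{scaling} contains this assertion except when $\lambda>1$, $p<1$, $q<\infty$ and $s+s_c=s_p$, and shows that there it fails by a logarithm. That logarithm appears in \cite[Remark 3.1]{HW}, but is attached to $s+s_c=0$.
\end{remk}

\section{Embeddings of $\alpha$-modulation and Besov spaces}

For the inclusions between modulation and Besov spaces, see \cite{Gb,T,ST,WH}. Since we allow $\alpha_i=1$, the next statement comprises Theorems 4.1 and 4.2 of \cite{HW}.

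\begin{thm}\label{embedding}
Let $\alpha_1,\alpha_2\in[0,1]$. Then $M^{s_1,\alpha_1}_{p,q}\subset M^{s_2,\alpha_2}_{p,q}$ if and only if $s_1\ge s_2+R(p,q;\alpha_1,\alpha_2)$.
\end{thm}

\begin{proof}({\bf Sufficiency})
By \eqref{key} and \eqref{exp},
\begin{equation}\label{emb}
\|\triangle_jf\|_{[2^{j\alpha_2}]}\lesssim2^{jR(p,q;\alpha_1,\alpha_2)}\|\triangle_jf\|_{[2^{j\alpha_1}]} .
\end{equation}
Multiply by $2^{js_2}$ and use \eqref{dyadic}.
\end{proof}

\section{Multiplication algebra}

For Besov spaces the classical sufficient condition is $s>n/p$ \cite{Tr}. To state its analogue, put
$$
m=1\wedge p\wedge q,\qquad
\gamma=\frac{n\alpha}p+n(1-\alpha)\Big(\frac1m-\frac1q\Big),\qquad
\kappa=\Big(\frac1q-\frac2p\Big)\vee\Big(\frac1m-1\Big),
$$
$$
s_0=\gamma+\frac{n\alpha(1-\alpha)}{2-\alpha}\,\kappa .
$$
The maximum defining $\kappa$ is its first entry on $D_1=\{1/q\ge2/p,\ p\ge2\}$, and its second entry on the complement $D_2$. Thus $s_0$ is the index of \cite[Theorem 5.1]{HW}.

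\begin{thm}\label{algebra}
If $s>s_0$, then $\|fg\|_{M^{s,\alpha}_{p,q}}\lesssim\|f\|_{M^{s,\alpha}_{p,q}}\|g\|_{M^{s,\alpha}_{p,q}}$.
\end{thm}

\begin{proof}
Write $\Phi(\tau)=\tau^a$ for $\tau\ge1$. Since $\kappa\ge0$, $a\le n/p+n\kappa$ and $n\alpha/p\le\gamma$, the hypothesis implies
\begin{equation}\label{cond}
s>\gamma,\qquad(2-\alpha)s>\gamma+\alpha(1-\alpha)a .
\end{equation}
Note that $\|\cdot\|_M^m$ and $\|\cdot\|_{[r]}^m$ are subadditive. Let $\|f\|_M=\|g\|_M=1$, $f_j=\triangle_jf$ and $g_l=\triangle_lg$. We split the product as in Bony's paraproduct \cite{B}.

\noindent{\bf Step 1.} The function $g_l$ is the sum of $O(2^{ln(1-\alpha)})$ pieces $g_{l,k}=\square_{k,2^{l\alpha}}g_l$. Bernstein's inequality \cite[1.3.2, 1.4.1]{Tr} states that $\|h\|_\infty\lesssim t^{n/p}\|h\|_p$ if the spectrum of $h$ has diameter $\lesssim t$. With H\"older's inequality it gives
\begin{equation}\label{sup}
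\big\|\{\|g_{l,k}\|_\infty\}_k\big\|_{\ell^m}\lesssim2^{l\gamma}\|g_l\|_{[2^{l\alpha}]}\lesssim2^{-l(s-\gamma)} .
\end{equation}
The same holds for $f$, so $fg=\sum_{j,l}f_jg_l$ converges absolutely in $L^\infty$. By symmetry we consider only $l\le j$.

Put $r=2^{j\alpha}$ and $h=f_jg_l$. The terms of $f_jg_{l,k}=\sum_\nu(\square_{\nu,r}f_j)g_{l,k}$ have spectra in the translates by $r\nu$ of one set of diameter $\lesssim r$. Lemma \ref{overlap} gives $\|f_jg_{l,k}\|_{[r]}\lesssim\|f_j\|_{[r]}\|g_{l,k}\|_\infty$. Summing over $k$ by \eqref{sup}, we get
\begin{equation}\label{prod}
\|h\|_{[r]}\lesssim2^{-js}2^{-l(s-\gamma)}X_j(f).
\end{equation}
By \eqref{one}, $\|\triangle_ih\|_{[r\wedge2^i]}\sim\|\triangle_ih\|_{[r]}$. Hence \eqref{key}, followed by Lemma \ref{mult} for each $\square_{\nu,r}h$, gives
\begin{equation}\label{out}
X_i(h)\lesssim2^{e(i)}\|h\|_{[r]},\qquad
2^{e(i)}:=2^{is}\,\Phi\big(2^{-i\alpha}(r\wedge2^i)\big)\,(1\vee2^{-i}r)^{s_p}.
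\end{equation}
Observe that $2^{e(i)}\sim2^{js}$ for $|i-j|\le3$, and that $\triangle_ih=0$ for $i>j+2$.

\noindent{\bf Step 2.} If $l\le j-2$, then $\triangle_ih=0$ unless $|i-j|\le3$. For fixed $l$, \eqref{prod} and \eqref{out} therefore give
$$
\Big\|\sum_{j\ge l+2}f_jg_l\Big\|_M\lesssim2^{-l(s-\gamma)}\|\{X_j(f)\}\|_{\ell^q}\lesssim2^{-l(s-\gamma)} .
$$

\noindent{\bf Step 3.} Let $l\in\{j-1,j\}$. The function $e$ is affine on $[0,j\alpha]$ and on $[j\alpha,j]$, with
$$
e(0)=j\alpha s_p\le js,\qquad e(j\alpha)=j\alpha\big(s+(1-\alpha)a\big),\qquad e(j)=js .
$$
By \eqref{cond}, all three values are at most $j(2s-\gamma-\varepsilon)$ for some fixed $\varepsilon>0$. So \eqref{prod} and \eqref{out} give $\|f_jg_l\|_M\lesssim(j+3)^{1/q}2^{-j\varepsilon}$.

The $m$-th powers of the bounds in Steps 2 and 3 are summable, which proves the theorem.
\end{proof}

\section{Sharpness of the scaling and embedding estimates}

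We use the three familiar kinds of test functions (cf.\ \cite{ST,HW,V}): one wave packet, many packets far apart, and many packets at one point.

We begin with the last kind. Fix $\psi\in C_c^\infty$ equal to $1$ on some ball, and let $\widehat f=\psi((\cdot-\xi_0)/t)$. Then
\begin{equation}\label{focus}
\|f\|_p\sim t^{n-n/p},\qquad\|f\|_{[r]}\sim(t/r)^d\,t^{n-n/p}\quad(r\le t).
\end{equation}
The first relation is a change of variables. For bounded $t/r$ the second is \eqref{one}. For large $t/r$ there are $O((t/r)^n)$ nonzero pieces $\square_{k,r}f=\widehat f(D)\mathscr F^{-1}\sigma_{k,r}$. Each has norm $\lesssim\|\mathscr F^{-1}\sigma_{k,r}\|_p\sim r^{n-n/p}$ by Lemma \ref{mult}, and $\gtrsim(t/r)^n$ of them equal $\mathscr F^{-1}\sigma_{k,r}$. So $\|f\|_{[r]}\sim(t/r)^{n/q}r^{n-n/p}$, as claimed. Taking $\widehat f=\varphi_j$, we see that
\begin{equation}\label{flat}
\widehat h=1\text{ on }\supp\varphi_j\quad\Longrightarrow\quad X_j(h)\sim2^{j\omega},\qquad\omega:=s+(1-\alpha)d+n-n/p .
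\end{equation}

\begin{lem}\label{sharp}
Let $r,t>0$ and let $B$ be an open ball of radius $(r\vee t)/8$. There is a nonzero $f\in\mathscr S$ with spectrum in $B$ such that $\|f\|_{[r]}\sim\Phi(t/r)\|f\|_{[t]}$.
\end{lem}

\begin{proof}
For each $\theta\in\{0,\,n(1/q-1/p),\,d\}$ we find $f$ with $\|f\|_{[r]}\sim(t/r)^\theta\|f\|_{[t]}$. This relation is symmetric in $r$ and $t$, so by \eqref{dil} we may assume $r=1\le t$. By \eqref{one}, $\|f\|_{[t]}\sim\|f\|_p$, and any $f$ will do unless $t$ is large.

For $\theta=d$ use \eqref{focus}. For the other two values, fix $0\ne\phi\in\mathscr S$ with spectrum in $B(0,1/4)$. Let $K$ be a set of lattice points $k$ with $B(k,1/4)\subset B$, and put
$$
f(x)=\sum_{k\in K}e^{ikx}\phi(x-Tk).
$$
The summands are the pieces $\square_{k,1}f$, so $\|f\|_{[1]}=(\#K)^{1/q}\|\phi\|_p$. As $T\to\infty$ they move apart, and $\|f\|_p\to(\#K)^{1/p}\|\phi\|_p$. Take $T$ large, and $\#K=1$ or $\#K\sim t^n$.
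\end{proof}

Let $B_j$ be an open ball of radius $2^j/8$ in the annulus $\frac34 2^j<|\xi|<2^j$. On this annulus $\varphi_j=1$ and all other $\varphi_i$ vanish. Thus, if $f$ has spectrum in $B_j$ or in $-B_j$, then $\triangle_jf=f$ and $\|f\|_M\sim X_j(f)$.

\begin{proof}[Proof of Theorem \ref{embedding}]({\bf Necessity})
For each $j$, Lemma \ref{sharp} gives $f\ne0$ with spectrum in $B_j$ for which the two sides of \eqref{emb} are comparable. The inclusion then forces $2^{j(s_2+R(p,q;\alpha_1,\alpha_2))}\lesssim2^{js_1}$. Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scaling}]({\bf Necessity})
Again let $\lambda=2^J$, and fix $j>J\vee0$. Both meshes in \eqref{high} are at most $2^{j-J}$. So Lemma \ref{sharp} gives $f\neq0$ with spectrum in $B_{j-J}$ for which the two sides of \eqref{high} are comparable. Hence $F(\lambda)\gtrsim\lambda^{s+s_c}$.

If $0\neq f\in\mathscr S$ and both $f$ and $f_\lambda$ have spectrum in $B(0,1)$, their $M$ norms are comparable to their $L^p$ norms. Hence $F(\lambda)\gtrsim1$.

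It remains to consider $p\le1$ and $\lambda>1$, in which case $\omega=s+s_c-s_p$. Take $\widehat f=\rho$. Then \eqref{flat} applies to $h=\lambda^nf_\lambda$ for all $j<J$, so
$$
F(\lambda)\gtrsim\lambda^{s_p}\big\|\{2^{j\omega}\}_{0\le j<J}\big\|_{\ell^q}.
$$
The right side is at least $\lambda^{s_p}$, and it equals $\lambda^{s_p}J^{1/q}$ if $s+s_c=s_p$.
\end{proof}

\section{Counterexamples to the product estimate}

A smooth version of the examples in \cite[Theorem 7.1]{HW} recovers that result as well.

\begin{thm}
Let $(1/p,1/q)\in D_2$, $p\ge1$ and $s<s_0$. Then the estimate of Theorem \ref{algebra} fails.
\end{thm}

\begin{proof}
Let $j$ be large, let $\xi_j$ be the centre of $B_j$, and let $t=2^j$ or $t=2^{j\alpha}$. Put
$$
\widehat f(\xi)=\rho\big(16(\xi-\xi_j)/t\big),\qquad\widehat g(\xi)=\rho\big(48(\xi+\xi_j)/t\big).
$$
By \eqref{focus}, $\|f\|_M\sim\|g\|_M\sim2^{js}(2^{-j\alpha}t)^dt^{n-n/p}$. On $|\xi|\le t/32$ we have $\widehat{fg}=ct^n$ with a fixed $c>0$, so \eqref{flat} gives $\|fg\|_M\gtrsim t^{n+\omega}$. (If $\alpha=0$ and $t=1$, this holds because $fg\neq0$ does not depend on $j$.) The product estimate would therefore imply
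$$
t^{s+(1-\alpha)d+n/p}\lesssim2^{2js}(2^{-j\alpha}t)^{2d}.
$$
As $j\to\infty$, the two choices of $t$ give, respectively,
$$
s\ge\frac{n\alpha}p+n(1-\alpha)\Big(1-\frac1q\Big),\qquad
s\ge\frac{n\alpha}p+\frac{n\alpha(1-\alpha)}{2-\alpha}\Big(\frac1q-1\Big).
$$
The first bound is $s_0$ if $q\ge1$, and the second is $s_0$ if $q\le1$.
\end{proof}

\end{document}
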